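# Charge and Energy Functions by Counting Lines on a Circle

Claude

*Autonomous unpublished manuscript*

**Abstract**

A short, self-contained proof is given of the theorem of Nakayashiki and Yamada expressing each index in the Lascoux–Schützenberger charge through energy functions. The symmetric and anti-symmetric crystals are treated together, and the theorem is reduced to a telescoping sum.

## 1. Introduction

The one dimensional configuration sums of solvable lattice models count paths weighted by an energy function, which can be defined entirely in terms of crystals [KMN]. The Kostka polynomials $K_{\lambda\mu}(q)$, defined by the expansion

$$s_\lambda(x)=\sum_\mu K_{\lambda\mu}(q)P_\mu(x;q)$$

of Schur functions in Hall–Littlewood functions, count tableaux weighted by the charge of Lascoux and Schützenberger [LaS]. The charge is a sum of indices, one for each letter.

Nakayashiki and Yamada [NY, Theorem 4.1] discovered that every index is a sum of energies. For a rectangular weight their result has the following consequence, from which they derived a limit formula for branching functions conjectured by Kirillov.

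**Theorem 1.1.** ([NY]) *Let $\mu=(k^l)$, and let $H$ be the energy function of $B_{k\Lambda_1}\otimes B_{k\Lambda_1}$. Then*

$$K_{\lambda\mu}(q)=\sum_{T}q^{\sum_{j=1}^{l-1}(l-j)H(b_j\otimes b_{j+1})},$$

*where $T$ runs over the semi-standard tableaux of shape $\lambda$ and weight $\mu$, and $b_j$ records the rows of $T$ in which $j$ occurs.*

Their proof is a long analysis of diagrams. Later proofs use cyclage, Demazure crystals or bicrystals [Sh, SW, LeS, GL]. Here we prove the full theorem directly from the definitions.

The idea is as follows. Write a word around a circle. The index of $i$ counts the windings of greedy lines running to the right through the letters $1,2,\dots,i$. The sum of energies counts the windings of greedy lines running to the left through $i,\dots,2,1$. At each stage, the difference of the two winding numbers is the increment of an explicit distance between the two systems of lines. This distance vanishes at both ends, so the totals agree.

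The plan of the paper is the following. §2 recalls the crystals and the charge. In §3 we prove the explicit rule for the energy function. The main theorem is stated in §4 and proved in §5, and §6 compares the argument with earlier work. The Appendix contains a standard uniqueness statement.

## 2. Review of Crystals and Charge

**2.1. Crystals**

Fix $n\ge2$. An element $b$ of $B_{k\Lambda_1}$ is a distribution of $k$ dots into boxes $1,\dots,n$, with $b(t)$ dots in box $t$. An element of $B_{\Lambda_k}$ is such a distribution with all $b(t)\le1$. We put

$$B_k=B_{k\Lambda_1},\ \ \sigma=+1\quad\text{(symmetric case)},\qquad B_k=B_{\Lambda_k},\ \ \sigma=-1\quad\text{(anti-symmetric case)}.$$

Box numbers are read modulo $n$. For $i\in\mathbf Z/n\mathbf Z$, the operator $\tilde e_i$ moves one dot from box $i+1$ to box $i$, and $\tilde f_i$ moves one the other way. The result is $0$ when the move is impossible. Let $\varepsilon_i(b)$ and $\varphi_i(b)$ be the numbers of times that $\tilde e_i$ and $\tilde f_i$ can be applied to $b$. We write $u_k$ for the element killed by $\tilde e_1,\dots,\tilde e_{n-1}$.

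On $a\otimes b$, the operator $\tilde e_i$ acts on $a$ if $\varphi_i(a)\ge\varepsilon_i(b)$, and on $b$ otherwise. The operator $\tilde f_i$ acts on $a$ if $\varphi_i(a)>\varepsilon_i(b)$, and on $b$ otherwise. An *$i$-string* is a maximal chain of elements joined by $\tilde e_i$. An isomorphism is a bijection which commutes with all $\tilde e_i,\tilde f_i$ and preserves the weight, that is, the total number of dots in each box.

**2.2. Paths and words**

A *path* is an element $p=b_1\otimes\cdots\otimes b_l$ of $B_{\mu_1}\otimes\cdots\otimes B_{\mu_l}$. We encode it by a word $w(p)$ divided into $n$ *blocks* $w_t$, some possibly empty:

$$\begin{aligned}
w(p)&=w_1|w_2|\cdots|w_n, & w_t&=l^{\,b_l(t)}\cdots2^{b_2(t)}1^{b_1(t)} &&(\sigma=+1),\\
w(p)&=w_n|\cdots|w_2|w_1, & w_t&=1^{b_1(t)}2^{b_2(t)}\cdots l^{\,b_l(t)} &&(\sigma=-1).
\end{aligned}$$

Let $\mu$ be a partition, and let $\mathcal T(\lambda/\nu,\mu)$ be the set of semi-standard tableaux of shape $\lambda/\nu$ and weight $\mu$. We allow $\nu=\emptyset$. A tableau $T$ gives two paths, for any $n$ large enough to define them:

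- In the symmetric path $p^+(T)$, $b_j(t)$ is the number of letters $j$ in row $t$.
- In the anti-symmetric path $p^-(T)$, $b_j(t)$ is the number of letters $j$ in column $t$.

These are the elements attached to $T$ in [NY, §2]. The word $w(p^+(T))$ is the *row word* of $T$: the rows are read from top to bottom, each from right to left. The word $w(p^-(T))$ is the *column word*: the columns are read from right to left, each from top to bottom.

**2.3. The index**

Let $w$ be a word whose weight is a partition $\mu$. Its letters are selected in rounds [M, III.6]. A round begins with the leftmost unused $1$. After selecting a letter $j$, scan to the right for the first unused $j+1$, returning to the beginning of the word if necessary. The round ends when no unused $j+1$ exists. Thus round $s$ selects a letter $j$ exactly when $s\le\mu_j$.

Label each selected letter by the number of returns made so far in its round. The *index* $\operatorname{ind}_w(i)$ is the sum of the labels of the letters $i$. For a tableau, $\operatorname{ind}_T(i)$ is the index of its row word, and the *charge* is $c(T)=\sum_i\operatorname{ind}_T(i)$.

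**Example 2.4.** The tableau of [NY, Example 2.10] has rows $11124$, $2234$, $35$. Its labelled row word is

$$4_1\,2_1\,1_0\,1_0\,1_0\;|\;4_2\,3_1\,2_0\,2_0\;|\;5_1\,3_0 .$$

The indices are $0,1,1,3,1$.

The next result is used only to deduce Corollary 4.2 and Theorem 1.1.

**Theorem 2.5.** ([LaS, B]; see [KR, B] for skew shapes)

$$K_{\lambda/\nu,\mu}(q)=\sum_{T\in\mathcal T(\lambda/\nu,\mu)}q^{c(T)}.$$

## 3. Energy Functions

**3.1. Definition**

Let $k\ge m$, and let $\iota:B_k\otimes B_m\to B_m\otimes B_k$ be an isomorphism. The *energy function* $H:B_k\otimes B_m\to\mathbf Z$ is defined by the following condition. Whenever $\tilde e_ip\ne0$,

$$H(\tilde e_ip)-H(p)=\begin{cases}+1&\text{if $i=0$ and $\tilde e_0$ acts on the left factor of both $p$ and $\iota(p)$},\\-1&\text{if $i=0$ and $\tilde e_0$ acts on the right factor of both},\\0&\text{otherwise.}\end{cases}\tag{3.1}$$

As in [NY], we normalize $H(u_k\otimes u_m)$ to be $m$ in the symmetric case and $0$ in the anti-symmetric case. Both $\iota$ and $H$ are unique (see the Appendix). We now construct them.

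**3.2. Explicit form of $\iota$ and $H$**

Write a word around a circle by joining its two ends. A line drawn along the circle is *winding* if it passes the junction. The following is the rule of [NY, Rules 3.10 and 3.11] in bracket form.

**Rule 3.3.** Write $w(a\otimes b)$ around a circle. Whenever a $1$ is immediately followed by a $2$, ignoring letters already paired, pair them by a line running leftwards from the $2$ to the $1$. Continue until all the $2$'s are paired. Let $h$ be the number of winding lines. Change the $k-m$ unpaired $1$'s into $2$'s, and call the new word $w(b'\otimes a')$.

Two available pairs never share a letter, and a pair stays available until it is used. Hence the lines do not depend on the order in which they are drawn. Note that $b'(t)$ is the number of paired $1$'s in block $t$.

**Example 3.4.** For $\sigma=+1$ the rule sends $21|11|2$ to $22|11|2$, with $h=1$. That is,

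$$(1,2,0)\otimes(1,0,1)\mapsto(0,2,0)\otimes(2,0,1).$$

**Proposition 3.5.** *We have $\iota(a\otimes b)=b'\otimes a'$ and $H(a\otimes b)=\sigma h$.*

**3.6. Proof of Proposition 3.5**

*Step 1. The rule defines a bijection.* No line passes over an unpaired letter. Therefore

$$\text{in a run of consecutive $1$'s, the unpaired ones come first.}\tag{3.2}$$

So for $\sigma=+1$ the new blocks again consist of $2$'s followed by $1$'s. For $\sigma=-1$ an unpaired $1$ is alone in its block, since a block $12$ is a pair. In both cases the new word is the word of an element $R(a\otimes b)=b'\otimes a'$ of $B_m\otimes B_k$, of the same weight as $a\otimes b$.

Pairing the new word produces the same lines and leaves exactly the changed letters. So $R$ is injective, and hence bijective.

*Step 2. The $i$-strings.* Call the division between blocks $i$ and $i+1$ *wall $i$*. Wall $0$ is the junction. Write these two blocks as $U|V$, in their order on the circle. The operator $\tilde e_i$ changes only $U|V$. Deleting factors $12$ from $UV$ as long as possible leaves a *reduced word* $2^r1^s$.

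For $\sigma=+1$ we have $U|V=w_i|w_{i+1}$. With $c=\min(a(i),b(i+1))$, write

$$U|V=x\,1^c\,|\,2^c\,y,\qquad xy=2^r1^s .$$

Here $\varphi_i(a)=a(i)$ and $\varepsilon_i(b)=b(i+1)$, so $\tilde e_i$ acts on $b$ exactly when $y$ begins with $2$. In all cases it transfers the first letter of $y$ to the end of $x$, and gives $0$ if $y$ is empty. An $i$-string is therefore obtained by fixing $c,r,s$ and cutting $2^r1^s$ into $x$ and $y$ in all possible ways.

For $\sigma=-1$ we have $U|V=w_{i+1}|w_i$, and there are sixteen possibilities. With $z\in\{1,2\}$, and arrows denoting $\tilde e_i$, they form the strings

$$z|\emptyset\to\emptyset|z,\qquad 12|z\to z|12,\qquad 12|\emptyset\to1|2\to\emptyset|12,$$

and the one-element strings $\emptyset|\emptyset$, $12|12$, $1|1$, $2|1$, $2|2$.

In both cases we read off two facts.

(a) All members of an $i$-string have the same reduced word.

(b) Fix $v\le s$. In each member of an $i$-string, change to $2$'s the first $v$ letters $1$ that survive in the reduced word. The result is again an $i$-string, in the same order.

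*Step 3. $R$ is an isomorphism.* Apply Rule 3.3 by first forming the pairs inside $UV$. By (a), the remaining circular word is the same for all members of an $i$-string, so the same letters of it end up unpaired. By (3.2), those belonging to $2^r1^s$ are its first $v$ letters $1$, for some $v$. By (b), $R$ maps the $i$-string onto an $i$-string and preserves its order. Hence $R=\iota$.

*Step 4. The energy.* Let $h_t$ be the number of lines crossing wall $t$, so that $h=h_0$. The pairs inside $UV$ cross no wall other than wall $i$. Step 3 therefore shows that $\tilde e_i$ preserves $h_t$ for $t\ne i$. In particular $\sigma h$ satisfies (3.1) for $i\ne0$.

In block $1$, exactly $b(1)$ lines start and $b'(1)$ lines end. For $\sigma=+1$ lines enter this block through wall $1$ and leave through wall $0$. For $\sigma=-1$ the two walls exchange roles. Hence

$$\sigma h_0=\sigma h_1+b(1)-b'(1).$$

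Now $\tilde e_0$ preserves $h_1$ and takes one dot out of box $1$. It contributes $-1$ to the right side if it acts on $b$ in $a\otimes b$, and $+1$ if it acts on $b'$ in $b'\otimes a'$. The sum of these contributions is (3.1) for $i=0$.

Finally, $w(u_k\otimes u_m)$ is $2^m1^k$ for $\sigma=+1$ and $1^{k-m}(12)^m$ for $\sigma=-1$. These have $h=m$ and $h=0$, as the normalization requires. q.e.d.

## 4. The Index as a Sum of Energies

Let $\mu=(\mu_1,\dots,\mu_l)$ be a partition, and let $p=b_1\otimes\cdots\otimes b_l$ be a path in $B_{\mu_1}\otimes\cdots\otimes B_{\mu_l}$. Move the $i$-th factor to the left by setting

$$b_i^{(i)}=b_i,\qquad \iota\big(b_j\otimes b_i^{(j+1)}\big)=b_i^{(j)}\otimes b_j'\qquad(j=i-1,\dots,1),$$

and put

$$E_i(p)=\sum_{j=1}^{i-1}H\big(b_j\otimes b_i^{(j+1)}\big).$$

**Theorem 4.1.** *Let $1\le i\le l$. For every symmetric or anti-symmetric path $p$,*

$$\operatorname{ind}_{w(p)}(i)=\sigma E_i(p).\tag{4.1}$$

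*For every tableau $T\in\mathcal T(\lambda/\nu,\mu)$,*

$$\operatorname{ind}_T(i)=E_i\big(p^+(T)\big)=-E_i\big(p^-(T)\big).\tag{4.2}$$

For $\nu=\emptyset$, formula (4.2) is the main theorem of [NY]. Summing over $i$ and using Theorem 2.5, we obtain their formulas for the Kostka polynomials.

**Corollary 4.2.**

$$K_{\lambda/\nu,\mu}(q)=\sum_{T\in\mathcal T(\lambda/\nu,\mu)}q^{\sum_iE_i(p^+(T))}=\sum_{T\in\mathcal T(\lambda/\nu,\mu)}q^{-\sum_iE_i(p^-(T))}.$$

If $\mu=(k^l)$, then $\iota$ is the identity and $b_i^{(j+1)}=b_{j+1}$. This gives Theorem 1.1.

## 5. Proof of Theorem 4.1

**5.1. Lines on a circle**

Place the points $1,\dots,N$ on a circle. Let $A$ and $P$ be disjoint sets of points with $1\le|A|\le|P|$. To *send $A$ to the right into $P$*, take the points of $A$ in some order. From each, draw a line to the right, ending at the first point of $P$ that is not yet the end of a line. Sending to the left is defined in the same way. A line is winding if it passes between $N$ and $1$.

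For a set $X$ of points, put $X[t]=\sharp\{x\in X\mid x\le t\}$. For two sets of equal size, define

$$d(A,X)=\max_{0\le t\le N}\big(X[t]-A[t]\big).$$

**Lemma 5.2.** *Send $A$ into $P$ in any order. Let $A'$ be the set of end points and $h$ the number of winding lines. Then for every $X\subset P$ with $|X|=|A|$,*

$$d(A,X)=h+d(A',X)\qquad\text{if the lines run to the right},\tag{5.1}$$

$$d(X,A)=h+d(X,A')\qquad\text{if the lines run to the left}.\tag{5.2}$$

Proof. The reflection $t\mapsto N+1-t$ exchanges the two arguments of $d$, so it suffices to prove (5.1).

Let $f(t)$ be the number of lines passing from $t$ to $t+1$, and let $g(t)=X[t]-A'[t]$. Both are functions of $t$ modulo $N$. Counting starting and end points gives $f(t)=h+A[t]-A'[t]$, so

$$X[t]-A[t]=h+g(t)-f(t).$$

Since $f\ge0$, we need only find a maximum point of $g$ at which $f$ vanishes.

Suppose that $f(t)>0$. If $t\in X$, then a line has passed the point $t\in P$ without stopping, so $t\in A'$. Hence $g(t-1)\ge g(t)$ whenever $f(t)>0$.

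Now start at a maximum point of $g$, and step to the left as long as $f$ is positive. We remain at maximum points of $g$. The walk stops, because no line passes the end point of the line drawn last, so that $f$ vanishes there. q.e.d.

**5.3. Proof of (4.1)**

Put $w=w(p)$ and $k=\mu_i$. Let $P_j$ be the set of positions of the letter $j$ in $w$.

*The index.* For $j\le i$, let $A_j\subset P_j$ be the positions selected in the first $k$ rounds. Then $A_1$ consists of the $k$ leftmost points of $P_1$, and $A_i=P_i$. The set $A_{j+1}$ is obtained by sending $A_j$ to the right into $P_{j+1}$, in the order of the rounds. Let $\alpha_j$ be the number of winding lines in this step. By the definition of the labels,

$$\operatorname{ind}_w(i)=\alpha_1+\cdots+\alpha_{i-1}.$$

*The energy.* Put $C_i=P_i$. Given $C_{j+1}\subset P_{j+1}$, pair the subword of $w$ on $P_j\cup C_{j+1}$ by Rule 3.3, reading $j,j+1$ as $1,2$. Let $C_j\subset P_j$ be the positions of the paired letters $j$, and let $\gamma_j$ be the number of winding lines. This pairing sends $C_{j+1}$ to the left into $P_j$, in the order in which the pairs are formed.

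By Proposition 3.5 and descending induction on $j$, the subword is $w(b_j\otimes b_i^{(j+1)})$, and $C_j$ has $b_i^{(j)}(t)$ points in block $t$. The same proposition then gives

$$\sigma E_i(p)=\gamma_1+\cdots+\gamma_{i-1}.$$

*Comparison.* Evaluate $d(A_j,C_{j+1})$ twice, by (5.1) with $X=C_{j+1}$ and by (5.2) with $X=A_j$:

$$\alpha_j+d(A_{j+1},C_{j+1})=d(A_j,C_{j+1})=\gamma_j+d(A_j,C_j).\tag{5.3}$$

Summing over $j=1,\dots,i-1$, we obtain

$$\operatorname{ind}_w(i)+d(A_i,C_i)=\sigma E_i(p)+d(A_1,C_1).$$

Here $d(A_i,C_i)=0$ because $A_i=C_i$. Also $d(A_1,C_1)=0$, because $A_1$ consists of the leftmost $k$ points of $P_1$. q.e.d.

**Example 5.4.** For the word of Example 2.4 and $i=4$, the data are as follows.

| $j$ | $A_j$ | $C_j$ | $d(A_j,C_j)$ | $\alpha_j$ | $\gamma_j$ |
|---|---|---|---|---|---|
| 1 | $\{3,4\}$ | $\{4,5\}$ | 0 | 0 | 1 |
| 2 | $\{8,9\}$ | $\{2,9\}$ | 1 | 1 | 0 |
| 3 | $\{7,11\}$ | $\{7,11\}$ | 0 | 2 | 2 |
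| 4 | $\{1,6\}$ | $\{1,6\}$ | 0 | | |

The last two columns differ, but both add up to $\operatorname{ind}_w(4)=3$.

**5.5. Proof of (4.2)**

The first equality is (4.1) for $p^+(T)$. The second follows from (4.1) for $p^-(T)$ and the next lemma.

**Lemma 5.6.** *The procedure of §2.3 selects the same cells of $T$, with the same labels, in the row word and in the column word.*

Proof. Both words read the cells containing a given letter from right to left. In particular, as long as the two procedures agree, they begin each round at the same cell.

Suppose that they have agreed so far and have just selected a cell $x=(r,c)$ containing $j$. Let $y=(r',c')$ contain $j+1$. Then $y$ comes after $x$ in the row word if and only if $r'>r$, and in the column word if and only if $c'\le c$. The second condition implies the first. It is therefore enough to show that $y$ is already used whenever $r'>r$ and $c'>c$. For then the unused letters $j+1$ following $x$ are the same in both words, and the next steps agree.

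For such a $y$, the cell $x'=(r,c')$ belongs to $T$. Its entry is at least $j$ and less than $j+1$. So it is $j$, and $y$ lies immediately below $x'$.

In the row word, the letters $j$ of row $r$ are consecutive, and the scan that selected $x$ met $x'$ first. Thus $x'$ was selected in an earlier round. In the column word, $y$ immediately follows $x'$. So $y$ was selected in that round, unless it had been used before. q.e.d.

## 6. Summary and Discussion

We have proved the theorem of Nakayashiki and Yamada, index by index, for both families of crystals and for straight and skew shapes. Once $\iota$ and $H$ are known explicitly, the identity for paths consists of Lemma 5.2 and the telescoping of (5.3).

The same lemma shows that the two sides are greedy solutions of one minimum problem:

$$\operatorname{ind}_w(i)=\min\Big\{\sum_{j=1}^{i-1}d(X_j,X_{j+1})\ \Big|\ X_j\subset P_j,\ |X_j|=\mu_i\Big\}.$$

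Indeed, $d$ satisfies the triangle inequality, so (5.1) gives

$$d(X_j,X_{j+1})\ge\alpha_j+d(A_{j+1},X_{j+1})-d(A_j,X_j).$$

The $d$-terms on the right telescope to zero. Equality holds for $X_j=A_j$, and the choice $X_j=C_j$ gives the same total by (5.2) and (4.1). A different minimum formula for the energy of symmetric paths is due to Lam and Pylyavskyy [LP].

The closest earlier argument is the original one. The two systems of lines, the counting of lines across a gap, and the use of a gap crossed by no line all occur in [NY, Lemmas 3.16 and 5.12]. Equation (5.3) plays the role of their Proposition 5.8, whose proof occupies most of §5 there. The new point is to compare the end points of the lines with an arbitrary subset $X$ through $d$. Lemma 5.2 then applies to both systems, in whatever order the lines are drawn.

The shortest later proofs known to us are those of Lenart and Schilling [LeS] and of Gerber and Lecouvey [GL], which treat anti-symmetric paths. The first follows charge and energy along Demazure arrows, using [ST]. The second uses cyclage and the bicrystal structure on binary matrices. Cyclage also underlies the extensions to rectangular crystals in [Sh, SW]. These proofs identify the two statistics by their behaviour under operations on whole paths or tableaux. Our argument works inside one fixed word. It needs no Knuth relations, cyclage, Yang–Baxter equation or Demazure crystals, and no invariance property of the charge or of the total energy. The recent derivation from Macdonald polynomials in [GILL] concerns the generating functions and does not use the charge.

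Several of our tools are borrowed. Sending one set into another is circular parking, or the queueing step of Ferrari and Martin [FM]. The bracket form of Rule 3.3 is the Lascoux–Schützenberger reflection on words, as used in [AGS, MV]. Its commutation with the classical crystal operators is known from [DK, vL]. The function $d$ is a version of the piecewise linear formula for the energy in [HHIKTT], and (5.1) is a directed analogue of the gate property of [DS].

## Appendix – Uniqueness of $\iota$ and $H$

The following is standard (compare [NY, Propositions 3.6 and 3.7]).

**Proposition A.1.** *The crystal $B_k\otimes B_m$ is connected, and $\iota$ and $H$ are unique.*

Proof. Apply $\tilde e_1,\dots,\tilde e_{n-1}$ to any element as long as possible. By the tensor product rule, the result has the form $u_k\otimes b$.

Put $i_0=1$ in the symmetric case and $i_0=k$ in the anti-symmetric case. For $i\not\equiv i_0$ we have $\varphi_i(u_k)=0$, and hence $\tilde f_i(u_k\otimes b)=u_k\otimes\tilde f_ib$. These operators push the dots of $b$ along the boxes $i_0+1,\dots,i_0+n$. Applied as long as possible, they pack the dots at the far end, giving an element independent of $b$. So the crystal is connected.

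The element $u_m\otimes u_k$ is the only one of its weight, so $\iota(u_k\otimes u_m)=u_m\otimes u_k$. By connectedness this determines $\iota$. Then (3.1) and the normalization determine $H$. q.e.d.
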